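# Vector boson transverse momentum spectra without PDF bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits of transverse momentum dependent distributions (TMD) inherit a bias from the collinear parton distributions (PDF) on which they are built. We show that, in leading-power factorization, the PDF input can be dropped. For generic TMD, neutral-current spectra in $pp$, $p\bar p$ and $pd$ collisions determine the Collins–Soper kernel and the $u,d,\bar u,\bar d$ distributions with no PDF and no ansatz. All remaining ambiguities are classified. For binned data we give a fit formula whose PDF dependence has an explicit bound, falling factorially with the number of nuisance parameters. The results are analytic, and no fit is performed.

---

A lepton pair of mass $Q$, rapidity $y$ and transverse momentum $q_T\ll Q$ records the transverse motion of the quarks that produced it. For a proton colliding with a hadron $h$ at squared energy $s$, the spectrum integrated over lepton angles factorizes as [3]

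$$
\frac{d\sigma}{dQ^2dy\,dq_T^2}=\frac12\int_0^\infty b\,db\,J_0(bq_T)\,W,\qquad
W=\frac1s\Big(\frac{Q^2}{\zeta_0}\Big)^{-2\mathcal D(b)}\sum_f H_f(Q)\,F_{f\leftarrow p}(x_1,b)\,F_{\bar f\leftarrow h}(x_2,b).
\tag{1}
$$

Here $x_{1,2}=Qe^{\pm y}/\sqrt s$, and $f$ runs over five quarks and their antiquarks. The TMD $F_f$ and the Collins–Soper kernel $\mathcal D$ are taken at fixed scales $(\mu_0,\zeta_0)$. The known factor $H_f$ contains the electroweak couplings, the hard function and the $\mu$-evolution. With massless quarks in the hard function it takes only two values, $H_U$ for up-type and $H_D$ for down-type flavors, at any order in $\alpha_s$. Fits write

$$
F_f(x,b)=f^f_{\rm NP}(x,b)\,\Phi_f(x,b),\qquad f^f_{\rm NP}=1+O(b^2),
\tag{2}
$$

where $\Phi_f$ is the small-$b$ matching onto a chosen PDF set, continued to all $b$. We include in $\Phi_f$ the flavor-blind evolution to $(\mu_0,\zeta_0)$, for instance from the $\zeta$-prescription [4].

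The dependence of the outcome on the chosen set is the *PDF bias* of refs. [1,2]. There a flavor-dependent $f_{\rm NP}$ brought $\chi^2$ per point to between 0.91 and 1.21 for four sets, while the PDF remained the largest source of error. Later extractions [5,6,7] keep the structure of eq. (2), as does the simultaneous fit of PDF and TMD [8]. In ref. [9] a profiled normalization was found to absorb most of the PDF effect on one spectrum. The PDF cancel exactly in the ratio method of ref. [10], which gives $\mathcal D$ from the same reaction at two energies when the flavor weights are proportional, but does not give the TMD. The loss of resolution in the Bessel transform is studied in ref. [11].

To our knowledge, it has not been established what the spectra determine when eq. (2) is abandoned and all ten TMD and the kernel are unknown functions. We answer this question first, and then turn to binned data.

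Fix $b$ and a reference energy $s_0$, and define

$$
G_f=\big(x^2s_0/\zeta_0\big)^{-\mathcal D}F_{f\leftarrow p},\qquad q^\pm=\frac{G_q\pm G_{\bar q}}{\sqrt2}.
$$

The ten functions $q^\pm$ form a column vector $G(x)$. Let $\eta$ be charge conjugation, equal to $\pm1$ on $q^\pm$. Let $\Pi$ exchange $u^\pm\leftrightarrow d^\pm$, and let $P_U,P_D$ project on up- and down-type flavors. Since $Q^2=x_1x_2s$, eq. (1) becomes

$$
\frac{sW}{H_D}=t\,G(x_1)^TM(Q)\,T\,G(x_2),\qquad
t=\Big(\frac s{s_0}\Big)^{-2\mathcal D},\qquad M=(rP_U+P_D)\,\eta,
\tag{3}
$$

with $r(Q)=H_U/H_D$. The target matrix is $T=1$ for a proton and $T=\eta$ for an antiproton. For a deuteron, or a nucleus treated by isospin as in the fits, $T=Z+(1-Z)\Pi$, where $Z<1$ is the proton fraction. The matrices that preserve $M(Q)$ for every $Q$ are block diagonal in up- and down-type flavors and obey $A^T\eta A=\eta$. They form the group

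$$
\mathcal G=O(2,2)\times O(3,3).
$$

We make three assumptions.

(i) The ratio $r$ is positive and real analytic above some $Q_{\min}$ lying below the data, and it is not a pure power of $Q$. This holds at lowest order, where $r$ is a non-constant ratio of two quadratic polynomials in $Q^2$ with nonzero constant and leading terms.

(ii) $W$ is continuous in $b>0$, and $\int b\,db\,e^{\kappa b}|W|<\infty$ for some $\kappa>0$. This is the exponential tail used in the fits.

(iii) The true TMD are continuous and generic in the following sense. For an interval $I$, let $\mathcal R(I)$ be the ring of polynomials in the functions $x\mapsto r(k\sqrt x)$, with any constants $k$ such that $k\sqrt x>Q_{\min}$ on $I$. We require, on every interval, that

$$
\sum_f p_f(x)F_f(x,b)=0\ \text{ with }\ p_f\in\mathcal R(I)\quad\Longrightarrow\quad \text{all } p_f=0 .
\tag{4}
$$

At lowest order, eq. (4) follows if no linear relation with polynomial coefficients holds among the TMD. Clearly $G$ satisfies eq. (4) whenever $F$ does.

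There is a simple sufficient condition for eq. (4). Suppose the $F_f$ are analytic on $(0,1)$, that $\ln|F_f|/\ln(1-x)\to\beta_f$ as $x\to1$, and that no two $\beta_f$ differ by an integer. A relation on $I$ then continues analytically up to $x=1$. There each nonzero $p_f$ is analytic and vanishes to an integer order. The terms therefore have distinct exponents, and the leading one cannot cancel. If some exponents do differ by integers, factors $(1-x)^{\varepsilon_fb^2}$ with arbitrarily small $\varepsilon_f$ remove the coincidence.

If $q=\bar q$ is imposed for strange, charm or bottom, the corresponding $q^-$ is deleted for all candidate solutions. The proofs below are unchanged and the groups shrink accordingly.

The data we consider are $pp$ spectra at energy $s_0$ on a connected open set $\Omega$ of points $(x_1,x_2)$, containing a point with $y=0$. Let $X$ be the set of values taken by $x_1$ or $x_2$ in $\Omega$. Further spectra, with targets $T_k$ and energies $s_k$, may be given on any non-empty open subsets of $X\times X$. Each spectrum is needed only on some interval of $q_T$, however small. Our first result is the following.

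**(A)** *Let $(\tilde F,\tilde{\mathcal D})$ be any five-flavor solution that obeys (ii) and gives the same spectra as $(F,\mathcal D)$. At every $b$ where eq. (4) holds for $F$,*

$$
\tilde F(x,b)=\big(x^2s_0/\zeta_0\big)^{\tilde{\mathcal D}(b)-\mathcal D(b)}\,A(b)\,F(x,b),\qquad x\in X .
\tag{5}
$$

*The matrix $A(b)\in\mathcal G$ is independent of $x$ and commutes with every $T_k$. If some $s_k\neq s_0$, then $\tilde{\mathcal D}(b)=\mathcal D(b)$. Conversely, every transformation with these properties leaves the spectra unchanged.*

The converse is immediate from eq. (3). For the direct statement, note that $|J_0(z)|\le e^{|{\rm Im}\,z|}$, so by (ii) each spectrum is analytic in a strip around the real $q_T$ axis. Equality on an interval gives equality of the transforms in eq. (1) for all $q_T$, and hence $\tilde W=W$ at every $b$.

We start with the $pp$ data on a square $I\times I\subset\Omega$. Writing $M(xw)$ for $M$ at $Q^2=xws_0$, we have

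$$
\tilde G(x)^TM(xw)\,\tilde G(w)=G(x)^TM(xw)\,G(w).
\tag{6}
$$

Fix $x_0\in I$. By eq. (4) the ten components of $M(x_0w)G(w)$ are linearly independent functions of $w$. Hence there are points $w_1,\dots,w_{10}\in I$ such that the matrix $N(x)$ with rows $[M(xw_j)G(w_j)]^T$ is invertible at $x_0$. Define $\tilde N(x)$ in the same way from $\tilde G$. Both matrices have entries in $\mathcal R(I)$, and eq. (6) at $w=w_j$ reads

$$
\tilde N(x)\,\tilde G(x)=N(x)\,G(x).
\tag{7}
$$

The ring $\mathcal R(I)$ consists of analytic functions, so it has no zero divisors. If $\det\tilde N$ vanished identically, there would be a nonzero row vector $\xi$ with entries in $\mathcal R(I)$ and $\xi\tilde N=0$. Equations (7) and (4) would then give $\xi N=0$, contradicting $\det N(x_0)\ne0$.

On a smaller interval $I'$ both determinants are therefore nonzero, and $\tilde G=A(x)G$ with $A=\tilde N^{-1}N$. The entries of $(\det\tilde N)A$ belong to $\mathcal R(I')$. Substituting in eq. (6) gives

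$$
G(x)^T\big[A(x)^TM(xw)A(w)-M(xw)\big]G(w)=0 .
$$

Clear the denominators and apply eq. (4), first in $x$ at fixed $w$ and then in $w$ at fixed $x$. The bracket must vanish. Since $M$ is diagonal, this means

$$
A_{gf}(x)=\frac{M_{ff}(xw)}{M_{gg}(xw)}\,\big[A(w)^{-1}\big]_{fg},\qquad x,w\in I'.
\tag{8}
$$

If $f$ and $g$ are of the same type, the ratio in eq. (8) is $\pm1$, so $A_{gf}$ does not depend on $x$. If they are of different type, the ratio is $\pm r^{\pm1}$. Suppose such an entry is nonzero at one point. Then both sides of eq. (8) are nonzero throughout $I'\times I'$, and $\ln r$ is a function of $x$ plus a function of $w$. Taking the mixed derivative in $\ln x$ and $\ln w$ gives $d^2\ln r/d(\ln Q)^2=0$, which (i) excludes. So $A$ is constant and block diagonal, and $A\in\mathcal G$.

Next we extend this to all of $X$. Suppose $\tilde G=AG$ on an interval $J$, and let $\{x\}\times J\subset\Omega$. Equation (6) becomes

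$$
\big[\tilde G(x)^TM(xw)A-G(x)^TM(xw)\big]G(w)=0,\qquad w\in J .
$$

The bracket vanishes by eq. (4), and $MA=(A^{-1})^TM$ then gives $\tilde G(x)=AG(x)$. The same holds with the two arguments exchanged.

Call an open rectangle in $\Omega$ good if $\tilde G=AG$ on both of its sides. The square $I'\times I'$ is good, and we have just shown that any open rectangle in $\Omega$ meeting a good one is good. As $\Omega$ is connected, good rectangles cover it. This proves eq. (5).

Finally take a further data set. Applying eq. (4) in each variable gives $\tilde t\,A^TMTA=t\,MT$, that is,

$$
\tilde t\;A^{-1}TA=t\;T .
\tag{9}
$$

Every $T$ has spectral radius one, so $\tilde t=t$ and $A$ commutes with $T$. For $s\neq s_0$, $\tilde t=t$ means $\tilde{\mathcal D}=\mathcal D$. This completes the proof of (A).

The groups allowed by (A) are listed in tab. 1. To obtain them, note that commuting with $\eta$ separates the $+$ and $-$ sectors, and $A$ is then orthogonal in each.

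Commuting with $\Pi$ means preserving the plane spanned by $u^+-d^+$ and $u^--d^-$. Because $A$ is block diagonal, it then acts on $(u^+,u^-)$ and on $(d^+,d^-)$ by one and the same $O(1,1)$ matrix. It also preserves the $\eta$-orthogonal complements, which are the charm plane and the strange–bottom space.

With both conditions, each sector retains a common sign for $u$ and $d$, a sign for charm, and an $O(2)$ mixing of strange and bottom. The two light-flavor signs amount to an overall sign and the exchange of quarks with antiquarks. They are fixed by requiring $F_u>|F_{\bar u}|$ at one reference value of $x$. Thus *the three types of reaction used in refs. [1,2] determine $\mathcal D$, $F_u$, $F_d$, $F_{\bar u}$ and $F_{\bar d}$ with no collinear input.*

| Data | $\mathcal D$ fixed | Allowed $A(b)$ | Free functions of $b$ |
|---|---|---|---|
| $pp$, one energy | no | $O(2,2)\times O(3,3)$ | 22 |
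| $pp$, two energies | yes | $O(2,2)\times O(3,3)$ | 21 |
| $pp,\ p\bar p$ | yes | $[O(2)\times O(3)]^2$ | 8 |
| $pp,\ pd$ | yes | $O(1,1)^2\times O(2,2)$ | 8 |
| $pp,\ p\bar p,\ pd$ | yes | $[\mathbb Z_2^2\times O(2)]^2$ | 2 |
| the same, and $W^\pm$ in $pp$ | yes | $\pm1$ | 0 |

*Table 1: The complete ambiguity of the extraction. All rows after the first assume at least two different energies. In no case is a function of $x$ left free.*

For the last row, let $v_{ij}=|V_{ij}|^2$ be the $2\times3$ matrix of squared CKM elements, and suppose the $W^\pm$ spectra are known on an open subset of $X\times X$. Their sum and difference are proportional to

$$
\sum_{ij}v_{ij}\,(i^+j^+-i^-j^-),\qquad \sum_{ij}v_{ij}\,(i^-j^+-i^+j^-),
$$

symmetrized in $x_1$ and $x_2$. By eq. (4), $A$ must preserve both forms.

In the $+$ sector write $A_U={\rm diag}(\sigma,\tau)$ and $A_D=\sigma\oplus R$, with $\sigma,\tau=\pm1$ and $R\in O(2)$. The condition is $A_U^TvA_D=v$. Its $cd$ entry gives $\tau=\sigma$. Its strange and bottom columns give $R=\sigma\,\mathbb 1$, because $|V_{us}V_{cb}|\neq|V_{ub}V_{cs}|$. The second form then requires $A_U^Tv=\sigma v$ and $vA_D=\sigma v$ in the $-$ sector, and the same facts give $A=\sigma\,\mathbb 1$.

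The transformations in tab. 1 can be chosen trivial at small $b$, so they survive even with exactly known PDF. In particular, data at one collider energy cannot fix the large-$b$ kernel without an assumption on the $x$-dependence of the TMD, however many masses are measured. This trade between $\ln Q$ and $\ln x_1x_2$ is already visible in the ansatz of ref. [13], and the reduction to an effective non-perturbative function is discussed in ref. [14]. What (A) adds is that the listed ambiguities are the only ones.

We can now prove why flavor dependence helped in refs. [1,2]. Take two PDF sets with nonvanishing matchings $\Phi$ and $\tilde\Phi$. If both reproduce the $pp$, $p\bar p$ and $pd$ spectra above, then (A) forces

$$
\tilde f^f_{\rm NP}/f^f_{\rm NP}=\Phi_f/\tilde\Phi_f,\qquad f=u,d,\bar u,\bar d .
\tag{10}
$$

Flavor-independent models can therefore work for both sets only if the right-hand side is the same for all four flavors.

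On the other hand, *for any finite data set, the infimum of $\chi^2$ over unrestricted flavor-dependent $f_{\rm NP}=1+O(b^2)$ is the same for all such PDF sets.* To see this, define $\tilde f_{\rm NP}$ by eq. (10) for all flavors when $b>2b_1$. Take $\tilde f_{\rm NP}=f_{\rm NP}$ for $b<b_1$, and interpolate in between. Each spectrum changes by at most $\frac12\int_0^{2b_1}b\,db\,|\tilde W-W|$, which tends to zero with $b_1$.

Agreement of $\chi^2$ among sets is thus guaranteed by enough flexibility. It does not show that $f_{\rm NP}$ is physically flavor dependent, since by eq. (10) the flavor errors of the PDF pass directly into $f_{\rm NP}$. The unbiased quantities are $F$ and $\mathcal D$, and these should be fitted directly.

To do so with binned data we cut the $b$ integral at some $b_0$. Such a cut was used in ref. [15] to control long distances, whereas here it controls short ones. For $b>b_0$ we parametrize $F$ and $\mathcal D$ by parameters $p$, with no reference to PDF. For $b<b_0$ we use the matching onto any PDF set. Consider spectra corrected for lepton cuts, and let $W_\alpha$ be $W$ integrated over a bin $\alpha$ in $(Q,y)$. The fit formula is

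$$
\frac{d\sigma_\alpha}{dq_T^2}=\frac12\int_{b_0}^\infty b\,db\,J_0(bq_T)W_\alpha(b;p)+\frac12\int_0^{b_0}b\,db\,J_0(bq_T)W^{\rm PDF}_\alpha(b)+\sum_{j=1}^m\nu_{\alpha j}J_0(b_jq_T),
\tag{11}
$$

with nodes $b_j=b_0\sin\frac{j\pi}{2(m+1)}$. The $\nu_{\alpha j}$ are free linear nuisance parameters. Let $\chi(p)$ be the square root of $\chi^2$ minimized over them, for a fixed covariance matrix made of uncorrelated errors and a positive semidefinite correlated part. Our second result is the following.

**(B)** *Let two PDF sets change $W_\alpha^{\rm PDF}$ by at most $\Delta_\alpha$ for $b<b_0$. Let spectrum $\alpha$ extend to $q_T=z_\alpha/b_0$, and let $e_\alpha$ be the smallest uncorrelated error on its bin-integrated cross sections. Then, for every $p$,*

$$
|\tilde\chi(p)-\chi(p)|\le B\equiv\Big[\sum_\alpha\Big(\frac{\epsilon_m(z_\alpha)\,\Delta_\alpha}{e_\alpha}\Big)^2\Big]^{1/2},\qquad
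\epsilon_m(z)=\frac{4\,(z/4)^{2m+2}}{m!\,(m+1)!}.
\tag{12}
$$

*Where the predictions are linear in $p$, every best-fit parameter moves by at most $B$ standard deviations.*

For the proof put $\ell=b^2$ and $\phi(\ell)=J_0(q_T\sqrt\ell)$. The change of the spectrum is $\frac14\int_0^{b_0^2}d\ell\,\phi(\ell)\,\delta W_\alpha$. Replace $\phi$ by its Lagrange interpolant at the points $b_j^2$. The resulting integral is a combination of the $J_0(b_jq_T)$ with $q_T$-independent coefficients, so it is absorbed by the $\nu_{\alpha j}$.

To bound the remainder we use

$$
\phi^{(m)}(\ell)=\Big(-\frac{q_T^2}4\Big)^m\frac{J_m(bq_T)}{(bq_T/2)^m},\qquad |J_m(z)|\le\frac{(z/2)^m}{m!}.
$$

The interpolation error is then at most $|\omega(\ell)|\,(q_T^2/4)^m/(m!)^2$, where $\omega=\prod_j(\ell-b_j^2)$. Our nodes make $\omega$ a rescaled Chebyshev polynomial of the second kind, $U_m$. From $\int_{-1}^1|U_m|=2$ one finds $\int_0^{b_0^2}|\omega|\,d\ell=b_0^{2m+2}/4^m$. The unabsorbed part of the spectrum therefore obeys

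$$
|\rho_\alpha(q_T)|\le\frac{b_0^2\Delta_\alpha}{4}\,\frac{(q_Tb_0/4)^{2m}}{(m!)^2},\qquad
\int_0^{z_\alpha^2/b_0^2} dq_T^2\,|\rho_\alpha|\le\epsilon_m(z_\alpha)\,\Delta_\alpha .
\tag{13}
$$

Correlated errors can only decrease the norm defined by $\chi^2$, so the binned $\rho$ has norm at most $B$. Now $\chi(p)$ is the distance of the residual vector from the subspace of nuisance terms, and eq. (12) follows from the triangle inequality.

In a linear fit, the shift of the fitted prediction is an orthogonal projection of $\rho$. Hence $\delta p^T\mathcal F\,\delta p\le B^2$, where $\mathcal F$ is the Fisher matrix after profiling the $\nu_{\alpha j}$. This proves (B).

The bound does not require the PDF difference to be small. It applies equally to the difference between $W_\alpha^{\rm PDF}$ and the true $W_\alpha$ below $b_0$. One may even set $W_\alpha^{\rm PDF}=0$, so that no PDF appears in the fit at all.

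As an example, take $q_T\le10$ GeV and $b_0=0.2$ GeV$^{-1}$, so that $z=2$. Then $\epsilon_2=1/192$ and $\epsilon_3=1/9216$. For $b_0=0.4$ GeV$^{-1}$ one has $\epsilon_4=1/720$ and $\epsilon_5=1/21600$. Suppose there are 25 spectra, each with a PDF shift a hundred times its smallest bin error. Three nuisance parameters per spectrum in the first case, or five in the second, give $B<0.06$.

It remains to check that the fit (11) does not lose its parameters to flat directions. The proof of (A) also holds for first-order variations. Equation (7) becomes $N\delta G=-\delta N\,G$, so that $\delta G=a(x)G$. Equation (8) becomes $a_{gf}(x)=-(M_{ff}/M_{gg})\,a_{fg}(w)$, so $a$ is a constant generator of $\mathcal G$. The extension to $X$ is unchanged. Equation (9) becomes $\delta t\,T+t\,[T,a]=0$, and its trace against $T$ gives $\delta t=0$ and then $[T,a]=0$.

Now take a smooth parametrization with finitely many parameters, whose variations obey (ii) and for which eq. (4) holds at almost every $b>b_0$. Assume that no direction in parameter space is an infinitesimal transformation of tab. 1, including the trivial one, for $x\in X$ and $b>b_0$. Each direction then gives $\delta W_\alpha\not\equiv0$ on $b>b_0$ in some small bin $\alpha$.

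By analyticity and the injectivity of the Bessel transform on finite measures, the corresponding spectrum is linearly independent of the $J_0(b_jq_T)$, since $b_j<b_0$. Some $m+1$ bins in $q_T$ therefore detect that direction. Adding them lowers the dimension of the null space of $\mathcal F$. After finitely many steps, *$\mathcal F$ is nondegenerate, while the PDF dependence obeys eq. (12).*

These results have definite limits. They concern eq. (1), so power corrections, electroweak loops and nuclear effects beyond isospin are not covered. The uniqueness in (A) needs spectra differential in both mass and rapidity. It does not apply to data integrated over the $Z$ peak, and the $W$ spectra in the last row of tab. 1 are idealized, because the neutrino is not fully reconstructed.

Uniqueness also does not imply good conditioning. The resolution limits of ref. [11] remain, and giving up the PDF enlarges the statistical errors, especially for heavy flavors and near $b_0$. The parametrization above $b_0$ must be flexible enough to contain the true TMD. We have not estimated these costs, which requires a numerical fit. What is established is that the spectra contain enough information to replace the PDF input, and that the remaining PDF dependence of a fit can be bounded in advance.

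## Acknowledgments

The problem and the observation on flavor dependence are due to refs. [1,2]. Comparing proton and deuteron targets to separate flavors goes back to ref. [12], and the use of Bessel-transformed data to eliminate the PDF from the kernel to ref. [10].

## References

1. I. Scimemi, *The vector boson transverse momentum distributions*, arXiv:2205.05997.
2. M. Bury, F. Hautmann, S. Leal-Gomez, I. Scimemi, A. Vladimirov and P. Zurita, JHEP **10**, 118 (2022).
3. J. Collins, *Foundations of Perturbative QCD* (Cambridge University Press, 2011); M. G. Echevarria, A. Idilbi and I. Scimemi, JHEP **07**, 002 (2012).
4. I. Scimemi and A. Vladimirov, JHEP **08**, 003 (2018).
5. V. Moos, I. Scimemi, A. Vladimirov and P. Zurita, JHEP **05**, 036 (2024); arXiv:2503.11201.
6. A. Bacchetta *et al.* (MAP), JHEP **08**, 232 (2024).
7. I. P. Fernando and D. Keller, arXiv:2608.27907.
8. P. C. Barry *et al.* (JAM), arXiv:2510.13771.
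9. L. Favart, F. Hautmann, A. Lelek and L. Moureaux, arXiv:2609.25204.
10. A. Bermudez Martinez and A. Vladimirov, Phys. Rev. D **106**, L091501 (2022).
11. M. Zaccheddu *et al.*, arXiv:2605.06606.
12. S. D. Ellis and W. J. Stirling, Phys. Lett. B **256**, 258 (1991).
13. F. Landry, R. Brock, P. M. Nadolsky and C.-P. Yuan, Phys. Rev. D **67**, 073016 (2003).
14. G. Billis, J. K. L. Michel and F. J. Tackmann, arXiv:2411.16004.
15. M. A. Ebert, J. K. L. Michel, I. W. Stewart and Z. Sun, JHEP **07**, 129 (2022).
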